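# Exact Amplitude of the Logarithmic Decay of Magnetization in a Constrained Ising Chain at Zero Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the zero temperature Glauber dynamics of an Ising chain in which an isolated '−' spin cannot flip. An independent interval approximation (IIA), conjectured to be asymptotically exact, predicts that the magnetization approaches $-1$ as $1/\log t$. We prove this law and find its amplitude. For independent initial spins with any magnetization in $(-1,1)$, $1+m(t)\simeq 2K/\log t$, where $K=\pi/\mathrm{agm}(1,2)=2.1565\ldots$ and agm is the arithmetic-geometric mean. The IIA gives $\pi$ in place of $K$. It is therefore not asymptotically exact, however dilute the initial state, although we prove that its scaling functions for the domain lengths are correct. The amplitude comes from a problem of four domain walls, which we solve using the Weierstrass representation of a minimal surface.

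---

A local constraint on the allowed moves can make a system relax slowly without any quenched disorder. This idea underlies facilitated spin models of glasses [1]. It is also invoked for tapped granular packings, whose density approaches its limit as the inverse logarithm of time [2]. Such laws are hard to establish, because the constraint couples each correlation function to higher ones. In this Letter we obtain the leading late time behavior of one such model exactly.

The model is due to Majumdar, Dean and Grassberger [3]. The ordinary Glauber chain coarsens at constant mean magnetization [4]. They removed one of its moves and found, from the IIA [5] and from simulations, that the magnetization then tends to $-1$ as $1/\log t$. They argued that the IIA is exact when the '+' phase is dilute. Majumdar and Dean [6] developed this argument and conjectured that the IIA is exact at late times for every initial density, noting that they had no proof. To our knowledge neither the law nor its amplitude has been established since. Is the IIA really exact, and if not, what is the amplitude?

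The spins $S_x=\pm1$, $x\in\mathbb Z$, flip in continuous time at rates $W(S_x;S_{x-1}S_{x+1})$, where

$$
\begin{aligned}
&W(+;++)=W(-;--)=W(-;++)=0,\\
&W(\pm;+-)=W(\pm;-+)=\tfrac12,\qquad W(+;--)=1.
\end{aligned}\tag{1}
$$

Initially they are independent, each being '+' with probability $\epsilon\in(0,1)$. Let $\phi(t)=[1+m(t)]/2$ be the density of '+' spins and $N(t)$ the density of domains of either sign. Let $p_n$ and $r_n$ be the length distributions of the '+' and '−' domains, with means $l_+$ and $l_-$. We write $\simeq$ when a ratio tends to one.

We prove three statements, valid as $t\to\infty$ for every $\epsilon\in(0,1)$.

(i) The magnetization obeys

$$
\boxed{\;1+m(t)\simeq\frac{2K}{\log t},\qquad K=\frac{\pi}{\mathrm{agm}(1,2)}=2.1565\ldots\;}\tag{2}
$$

(ii) The domains obey

$$
l_+\simeq\sqrt{\pi t},\qquad l_-\simeq\frac{\sqrt{\pi t}\,\log t}{K},\qquad N\simeq\frac{K}{\sqrt{\pi t}\,\log t},\tag{3}
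$$

and for each $x>0$,

$$
\sum_{n>x\sqrt t}p_n\to e^{-x^2/4},\qquad \sum_{n>x/N}r_n\to e^{-x}.\tag{4}
$$

(iii) The fraction of '−' domains of unit length obeys

$$
\frac1{\log t}\int_1^t\frac{r_1(s)}{N(s)}\,\frac{ds}{s}\to\mathrm{agm}(1,2)=1.4567\ldots\tag{5}
$$

The growth laws and scaling functions in (ii) were predicted in [3,6], as was the picture of rare, nearly free '+' domains that guides our proof. Their proof is new, and so are the constants in (2) and (5).

In the granular reading of [3,6], '+' spins are voids, and (2) gives a void fraction $K/\log t$ whatever the initial packing. The domain walls also form a reaction diffusion system with exclusion. Related systems were simulated by Ódor and Menyhárd [7]. Dandekar [8] used the IIA to find logarithmic corrections in two-species annihilation with exclusion, leaving their amplitudes undetermined.

To see where the IIA fails, recall the exact equation $d\phi/dt=-r_1N$ of [3]. Since $\phi=l_+N$, it reads

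$$
\frac{d}{d\log t}\,\frac1\phi=\frac{t}{l_+^2}\,\frac{r_1}{N}.\tag{6}
$$

In the IIA the exponential form of $r_n$ holds down to $n=1$. Its normalization then forces $r_1\simeq N$, as found in the dilute limit in [6], and (6) gives $\phi\simeq\pi/\log t$. By (4) and (5), the exponential form is correct on the scale $l_-$ but cannot be extrapolated to contact. Equation (6) also shows that (iii) follows from (i) and (ii).

We first show that the '+' domains become dilute, with controlled correlations. We then solve the problem of two domains. Finally we show that pairs of domains account for the decay of $\phi$ to leading order.

From now on "domain" means '+' domain, and $\eta_t(x)=[1+S_x(t)]/2$. We write $E$ for expectation and $\overline{\sum}$ for an expected sum per unit length. Positive constants $C,c$ depend at most on $\epsilon$, and times and durations in estimates are at least $1$.

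Starting at any time $s$, give each wall independent Poisson clocks of rate $1/2$ for jumps to the left and to the right. A jump is *blocked* if it would close a gap of length one, and a domain dies when its length reaches zero. This realizes (1). It is well defined because, in a bounded time interval, infinitely many domains on either side have no clock ring.

The *free copy* of a domain follows the same clocks without blocking, and also dies at length zero. Given $\eta_s$, the free copies are independent. Only outward jumps are blocked, so each copy contains the true domain. Its length $\ell_i^0$ is a martingale. If $\ell_i$ is the true length, then

$$
\phi(s)-\phi(t)=\overline{\sum_i}\,[\ell_i^0(t)-\ell_i(t)]=\overline{\sum_{i<j}}\,\Lambda_{ij}.\tag{7}
$$

Here $\Lambda_{ij}$ counts the jumps blocked during $[s,t]$ at contacts between $i$ and $j$. The last expression is the time integral of $r_1N$, since jumps are blocked at rate one at each triplet '+−+'.

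We use two standard random walk bounds. A free domain of length $\ell$ survives for a time $T$ with probability at most $C\ell/\sqrt T$, so that $N(t)\le C/\sqrt t$. A free wall moves by more than $x$ within time $T$ with probability at most $Ce^{-x/\sqrt T}$.

Let $d_{ij}$ be the initial gap between $i$ and $j$, and let $d^0_{ij}$ be the gap obtained by obeying all clocks of the two facing walls. Each blocked jump adds one to the excess of the true gap over $d^0_{ij}$, and the true gap equals one at contact. Hence, over a duration $T$,

$$
\Lambda_{ij}\le\Lambda^*_{ij}:=\max\,(1-d^0_{ij})_+,\qquad E\Lambda^*_{ij}\le C\sqrt T\,e^{-d_{ij}/\sqrt T},\qquad E(\Lambda^*_{ij})^2\le CT,\tag{8}
$$

where the expectations are conditional on the starting configuration.

We also need a bound for a free domain started from an interval $I$. For any interval or half-line $J$,

$$
\Pr(\text{it meets }J\text{ during }[T,2T])\le\frac C{\sqrt T}\sum_{y\in I}e^{-\mathrm{dist}(y,J)/\sqrt T}.\tag{9}
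$$

A free domain evolves as a voter model, which is additive [9]: the domain grown from $I$ is the union of those grown from its sites. So take $I=\{y\}$, with lifetime $\tau$. If $\mathrm{dist}(y,J)\le2\sqrt T$, use the survival bound. Otherwise a wall must first move by $\lceil\sqrt T\rceil$ before time $\min(\tau,2T)$. By Doob's inequality this has probability at most $CE\min(\tau,2T)/T\le C/\sqrt T$. The wall must then cover the remaining distance, which supplies the exponential factor.

Next we show that correlations have range $\sqrt t$. For $x\ge1$,

$$
|\mathrm{Cov}(\eta_t(0),\eta_t(x))|+\Pr(\eta_t\equiv1\text{ on }[0,x])\le Ce^{-cx/\sqrt t}.\tag{10}
$$

For this we use the arrow construction of the voter model [9]. Each site copies each neighbor at rate $1/2$, except when it is the center of '+−+'. Copying a '−' is never forbidden. Following the arrows backward from a site at time $t$ gives a simple random walk. If this walk ends on an initial '−' spin, the spin along the whole path is '−', and the two sides of the path evolve without reference to each other.

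Divide the line into blocks of $\lceil8\sqrt t\rceil$ sites. Call a block sealed if the path from its center stays inside it and ends on a '−'. Blocks are sealed independently, each with probability at least $(1-\epsilon)/2$. Except with probability $Ce^{-cx/\sqrt t}$, both halves of $(0,x)$ contain a sealed block. When the left half does, $\eta_t(0)$ is determined by the data to the left of $x/2$, and similarly for $\eta_t(x)$ on the right. These two sets of data are independent, and a sealed block contains a '−' at time $t$. This proves (10).

Now let $J_1,\dots,J_k$ be intervals of at most $\sqrt t$ sites, with $k\le4$. Let $\mathcal N_k(t)$ be the mean number of $k$-tuples of *distinct* domains that meet them respectively at time $t$. For $s\le t/2$,

$$
\mathcal N_k(t)\le C\big[\phi(s)^k+\sqrt{s/t}\,\big].\tag{11}
$$

Indeed, replace the domains by their free copies from time $s$. Independence and (9) bound the conditional mean by $C\prod_\beta V_\beta$, where

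$$V_\beta=t^{-1/2}\sum_y\eta_s(y)\,e^{-\mathrm{dist}(y,J_\beta)/\sqrt t}.$$

Each $V_\beta$ is at most $C$ and has mean at most $C\phi(s)$. By (10) its variance is at most $C\sqrt{s/t}$. Hölder's inequality gives (11).

By (11), pairs whose gap lies in a given range of width $\sqrt t$ have density at most $C[\phi(s)^2+\sqrt{s/t}\,]/\sqrt t$. Summing (8) over these ranges gives

$$
\phi(t)-\phi(2t)\le C\big[\phi(s)^2+\sqrt{s/t}\,\big],\qquad s\le t/2.\tag{12}
$$

To use (12) we need to know that $\phi$ tends to zero, but more slowly than any power:

$$
\phi(t)\to0,\qquad t^\gamma\phi(t)\to\infty\quad\text{for every }\gamma>0.\tag{13}
$$

For the first statement, fix $s$. Given $\eta_s$, let $w_i$ be the probability that the copy of $i$ covers the origin at time $t$. Then $E\sum w_i=\phi(s)$. Moreover,

$$E\sum w_i^2\le C(t-s)^{-1/2}\,\overline{\sum}\,\ell_i(s)^2\to0,$$

the last sum being finite by (10). The origin is uncovered with probability $\prod(1-w_i)\ge e^{-\sum w_i}-\sum w_i^2$. Jensen's inequality gives $\phi(\infty)\le1-e^{-\phi(s)}$. Letting $s\to\infty$ forces $\phi(\infty)=0$.

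For the second statement, fix $s$ and condition on $\eta_s$ with $\eta_s(0)=1$, an event of positive probability. Tag the domain containing the origin and measure the time $T$ from $s$. Weight its free copy by the martingale $\ell^0(T)/\ell^0(0)$, and call the resulting law $Q$ (the Doob transform).

Under $Q$ the copy never dies, and each wall jumps at total rate one with outward drift $1/\ell^0$. Since $(\ell^0)^2-6T$ is a $Q$-martingale, the mean accumulated drift is at most $\sqrt{6T}$. Let $[-D(T),D(T)]$ be the smallest symmetric interval containing the copy and its two neighboring sites up to time $T$. Then $E_QD(T)\le C\sqrt T$ for large $T$. The Borel–Cantelli lemma along dyadic times gives $D(T)/T\to0$ almost surely.

Given the tagged path, let $q_j(T)$ be the probability that the copy of another domain $j$ overlaps it or becomes adjacent to it by time $T$. If no copy does so, the tagged domain is never blocked. Translation invariance gives $\phi(s+T)=E[\eta_s(0)\,\ell(T)/\ell(0)]$, and therefore

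$$
\phi(s+T)\ge E\Big[\eta_s(0)\,E_Q\prod_j\big(1-q_j(T)\big)\Big].\tag{14}
$$

For almost every $\eta_s$, the ergodic theorem gives $\sum_{|y|\le n}\eta_s(y)\le3\phi(s)n$ for large $n$. Apply (9) with $J=[-D(2T),D(2T)]$. For large $T$, the interval $[T,2T]$ then contributes at most $C\phi(s)$ to $E_Q\sum_jq_j$. Any bounded initial interval contributes a finite amount, by the displacement bound. Thus

$$E_Q\sum_jq_j(T)\le C_0\,\phi(s)\log T+O(1),$$

where $C_0$ depends on neither $s$ nor $\eta_s$.

Each $q_j(\infty)$ is less than one, since $j$ may shrink and die before the tagged copy first jumps. Also $q_j(\infty)\to0$ as the distance $x_j$ of $j$ from the origin grows. Indeed, as $D(x)=o(x)$, a distant copy must either survive for a time $x_j$ or move by $x_j/2$ within that time. This has probability at most $C\ell_j/\sqrt{x_j}+C/x_j$, and $\ell_j=O(\log x_j)$ almost surely by (10). Hence only finitely many $q_j(\infty)$ exceed $1/2$, and

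$$\prod_j\big(1-q_j(T)\big)\ge\xi\,e^{-2\sum_jq_j(T)}$$

with a random $\xi>0$ independent of $T$.

Choose $\xi_0>0$ with $Q(\xi\ge\xi_0)\ge3/4$. By Markov's inequality, $\sum q_j$ is at most four times its mean with probability at least $3/4$. The inner expectation in (14) is therefore at least $c(\eta_s)\,T^{-8C_0\phi(s)}$, with $c(\eta_s)>0$. Choose $s$ so that $8C_0\phi(s)<\gamma$. Fatou's lemma completes the proof of (13).

We can now close (12). Put $\phi_n=\phi(2^n)$, and call $n$ a record if $2^{n/12}\phi_n\ge2^{j/12}\phi_j$ for all $j\le n$. By (13) there are arbitrarily large records. At a large record take $k=\lceil3\log_2(1/\phi_n)\rceil$, which is at most $n$ by (13). Then (12) gives

$$\phi_n-\phi_{n+1}\le C\big(2^{k/6}\phi_n^2+2^{-k/2}\big)\le C\phi_n^{3/2}.$$

As $\phi_n$ is small, $n+1$ is again a record. The bound thus holds for all large $n$, so $\phi_n^{-1/2}$ has bounded increments. Consequently

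$$
\phi(t)\ge c/\log^2t,\qquad \phi(s)\simeq\phi(t)\quad\text{for }s=t\,\phi(t)^8.\tag{15}
$$

With this choice of $s$, Eq. (11) becomes, for large $t$,

$$
\mathcal N_k(t)\le C\phi(t)^k,\qquad k\le4.\tag{16}
$$

We turn to a system of just two domains. Their walls are at $x_1<x_2<x_3<x_4$, their lengths are $a=x_2-x_1$ and $b=x_4-x_3$, and their gap is $d=x_3-x_2$. Put $h=a+d+b$. Let $U_T(a,d,b)$ be the mean number of jumps blocked within time $T$. We will construct a function $u$ such that

$$
|u|\le C\,\frac{ab}h,\qquad u=\frac{2ab}{Kd}\Big[1+O\Big(\frac{a+b}d\Big)\Big]\quad\text{for }a+b\le d,\tag{17}
$$

$$
|U_T-u|\le C\Big(\frac{ab}{\sqrt T}+T^{1/4}\Big).\tag{18}
$$

The $1/d$ tail in (17), summed over pairs, will produce the logarithm.

As is usual for interacting walkers [10], we regard the walls as one particle in a cone. The coordinates

$$X=\tfrac12(a+b),\qquad Y=\tfrac12(a-b),\qquad Z=d+\tfrac12(a+b)$$

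are orthonormal combinations of the $x_k$, and the cone is $|Y|\le X\le Z$. We seek $u$, homogeneous of degree one in $\mathbf x=(X,Y,Z)$, with

$$
\nabla^2u=0,\qquad u=0\ \text{ on }Y=\pm X,\qquad(\partial_X-\partial_Z)u=2\ \text{ on }X=Z.\tag{19}
$$

Note that $\partial_X-\partial_Z=\partial_{x_2}-\partial_{x_3}$.

The gradient of a harmonic function of degree one traces a minimal surface. The boundary conditions (19) select a piece of Schwarz's periodic surface, whose Weierstrass data are classical [11]. We give the solution and verify it directly. Set

$$\zeta=\frac{X+iY}{|\mathbf x|+Z},\qquad\Phi(w)=\big(1-w^2,\ i(1+w^2),\ -2w\big),\qquad\Pi(w)=1+14w^4+w^8,$$

and define, with $\sqrt{\Pi(0)}=1$,

$$
u(\mathbf x)=\frac8K\;\mathbf x\cdot\mathrm{Re}\int_0^\zeta\frac{\Phi(w)\,dw}{\sqrt{\Pi(w)}}.\tag{20}
$$

The zeros of $\Pi$ are simple, and those nearest the origin lie on the circle $|w|^2=2-\sqrt3$. The cone is mapped inside this circle, except for its two edges $a=d=0$ and $b=d=0$, which are mapped to zeros of $\Pi$.

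One checks that $\Phi\cdot\Phi=0$, $\mathbf x\cdot\Phi(\zeta)=0$ and $\mathbf x\cdot\Phi'(\zeta)=-2|\mathbf x|$. Differentiating the second identity gives $\nabla\zeta=\Phi/(2|\mathbf x|)$. Hence

$$
\nabla u=\frac8K\,\mathrm{Re}\int_0^\zeta\frac{\Phi\,dw}{\sqrt\Pi},\qquad\partial_\mu\partial_\nu u=\frac4{K|\mathbf x|}\,\mathrm{Re}\,\frac{\Phi_\mu(\zeta)\Phi_\nu(\zeta)}{\sqrt{\Pi(\zeta)}}.\tag{21}
$$

The Hessian is traceless, so $u$ is harmonic. On the faces $Y=\pm X$, integrate along $w=\sigma e^{\pm i\pi/4}$. There $\Pi>0$, while

$$\mathbf x\cdot\Phi(w)\,dw=\pm i\big[\sqrt2X(1-\sigma^2)-2Z\sigma\big]d\sigma$$

is imaginary. Thus $u=0$ on these faces.

The face $X=Z$ is mapped to an arc $\zeta=-1+\sqrt2e^{i\theta}$, on which

$$
\begin{aligned}
1+\zeta^2&=e^{i\theta}(4\cos\theta-2\sqrt2),\\
1+2\zeta-\zeta^2&=4e^{i\theta}(\sqrt2-\cos\theta),\\
\zeta(1-\zeta^2)&=2e^{2i\theta}(3-2\sqrt2\cos\theta).
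\end{aligned}
$$

Since $\Pi=(1+\zeta^2)^4-4\zeta^2(1-\zeta^2)^2$, the quantity $e^{-4i\theta}\Pi$ is real on the arc. It is positive at $\theta=0$ and vanishes only at the ends. Therefore $(1+2\zeta-\zeta^2)\,d\zeta/\sqrt\Pi$ is imaginary along the arc. By (21), $(\partial_X-\partial_Z)u$ is constant on this face. Its value at $\theta=0$ is $8\mathcal I/K$, where

$$
\mathcal I=\int_0^{\sqrt2-1}\frac{(1+2w-w^2)\,dw}{\sqrt{\Pi(w)}}=\int_0^1\frac{dy}{\sqrt{(1+y^2)(3-y^2)}}.
$$

Here we substituted $y=(1-2w-w^2)/(1+w^2)$. The map $y^2\mapsto(3-y^2)/(1+y^2)$ shows that the integrals over $[0,1]$ and $[1,\sqrt3]$ are equal. Setting $y=\sqrt3\cos\psi$ and using Gauss's formula for the arithmetic-geometric mean, we find

$$
4\mathcal I=2\int_0^{\pi/2}\frac{d\psi}{\sqrt{\sin^2\psi+4\cos^2\psi}}=\frac\pi{\mathrm{agm}(1,2)}=K.\tag{22}
$$

So (19) holds, and it is this boundary condition that fixes $K$.

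Equation (21) shows that $\nabla u$ is bounded. With $\rho=d+\min(a,b)$, which is comparable to the distance from the singular edges, it also shows that derivatives of order $k=2,3,4$ satisfy

$$
|\partial^ku|\le Ch^{-1/2}\rho^{3/2-k}.\tag{23}
$$

At $a=b=0$ it gives $\partial_a\partial_bu=2/(Kd)$. Since $u=\int_0^a\!\int_0^b\partial_a\partial_bu$, we obtain both parts of (17) for $a+b\le d$. Otherwise $\max(a,b)\ge h/4$, and $|u|\le C\min(a,b)$ gives the first part.

To prove (18), apply the lattice generator $\mathcal G$ to $u$ at a point with $a,d,b\ge1$. Each jump changes $\rho\ge2$ by at most one, so (23) applies along it. By harmonicity and Taylor's formula, all eight jumps together contribute $O(h^{-1/2}\rho^{-5/2})$. When $d=1$ we must subtract the two blocked jumps, whose contribution is $1+O(h^{-1/2})$ by (19) and (23). Thus

$$\mathcal Gu=-\mathbf 1_{d=1}+O(h^{-1/2}d^{-5/2}).$$

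Until the first death, at time $\tau$, the extent $h$ is a free walk driven by the outer walls. The gap $d$ is an independent reflected walk driven by the inner walls. At time $s$ the probability of any given value of either walk is at most $C/\sqrt s$. The mean error term is therefore at most $Cs^{-1/4}s^{-1/2}$. Dynkin's formula gives

$$U_T=u-E[u(a_T,d_T,b_T);\,\tau>T]+O(T^{1/4}).$$

By (17), $|u|\le C(ab/\sqrt T+\sqrt T)$ everywhere. Comparison with the independent free copies gives $E[a_Tb_T]\le ab$ and $\Pr(\tau>T)\le Cab/T$. This proves (18).

We now return to the infinite chain. For large $t$ write $\phi=\phi(t)$, and set

$$T=t\,\phi^{-1/2},\qquad\lambda=\log^2(1/\phi),\qquad H=\lambda\sqrt T.$$

Note that $e^{-c\lambda}$ is smaller than any power of $\phi$. We claim that

$$
\phi(t)-\phi(t+T)=\overline{\sum}^{\,*}\,U_T(\ell_i,d_{ij},\ell_j)+o(\phi^2).\tag{24}
$$

The star restricts the sum to pairs $i<j$ at time $t$ with $\ell_i,\ell_j\le\lambda\sqrt t$ and $d_{ij}\le H$.

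Restart the clock construction at time $t$. Let $\Lambda'_{ij}$ be the number of jumps blocked when all domains except $i$ and $j$ are erased. Its conditional mean is $U_T$, and it too is at most $\Lambda^*_{ij}$. By (8) and (16), pairs with $d_{ij}>H$ contribute at most $C\phi^2(T/t)e^{-\lambda}$ to (7).

For the remaining pairs, sum over those for which the right wall of $i$ lies in $[0,H)$, and divide by $H$. Let $\nu$ be the number of domains meeting $[-16H,16H]$ at time $t$. By (16),

$$E[\nu(\nu-1)(\nu-2)]\le C(\phi H/\sqrt t)^3,\qquad E\nu^4\le C(H/\sqrt t)^4.$$

Let $B$ be the event that one of these $\nu$ domains is longer than $\lambda\sqrt t$, or that some wall, starting at any position $x$, would move freely by more than $H+|x|/2$ within time $T$. Equation (10), the displacement bound and $N\le C/\sqrt t$ give $\Pr(B)\le C(H/\sqrt t)e^{-c\lambda}$. By (8) and the Cauchy–Schwarz inequality, $B$ contributes at most $C(H/\sqrt t)^2\Pr(B)^{1/2}=o(\phi^2)$, for either $\Lambda$ or $\Lambda'$. In particular, pairs with a long member may be dropped.

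Outside $B$, the copies of $i$ and $j$ stay in $[-6H,6H]$, and $\Lambda^*_{ij}\le4H$. Copies of domains not counted in $\nu$ never enter $(-7H,7H)$. So $\Lambda_{ij}=\Lambda'_{ij}$ unless $\nu\ge3$, and

$$\frac1H\sum|\Lambda_{ij}-\Lambda'_{ij}|\le4\nu(\nu-1)(\nu-2).$$

The mean of the right side is $O(\lambda^3\phi^{9/4})=o(\phi^2)$. This proves (24).

To evaluate (24), let $\Sigma(g)$ be the starred sum of $u$ restricted further to $d_{ij}\le g$. We need $g=\sqrt T$ and $g=H$. By (16), two given sites lie in distinct domains with probability at most $C\phi^2$. Hence the corresponding sum of $\ell_i\ell_j$ is at most $C\phi^2g$.

For a lower bound on (24), keep only $d_{ij}\le\sqrt T$ and use (18). For an upper bound, use $U_T\le U_{H^2}$ and then (18). Starred pairs have density at most $C\phi^2H/t$, so the last term of (18) contributes $O(\phi^2H^{3/2}/t)$. This is $o(\phi^2)$ by (15). Thus

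$$
\Sigma(\sqrt T)-C\phi^2\le\phi(t)-\phi(t+T)\le\Sigma(H)+C\phi^2.\tag{25}
$$

Split $\Sigma(g)$ at $g_0=\lambda^2\sqrt t$, and let $x$ and $y$ run over the sites of $i$ and $j$. By (17),

$$|u|\le C\sqrt t\,\mathbf 1_{d\le\sqrt t}+C\sum_{x,y}\frac1{\sqrt t+y-x}.$$

So (16) bounds the contribution of $d_{ij}\le g_0$ by $C\phi^2\log\lambda$. For $d_{ij}>g_0$, Eq. (17) gives

$$u=\frac2K\,[1+O(1/\lambda)]\sum_{x,y}\frac1{y-x}.$$

Every pair of '+' sites occurring here has $g_0<y-x\le2g$. Conversely, every pair of '+' sites with $2g_0\le y-x\le g$ occurs, unless one of them lies in a domain longer than $\lambda\sqrt t$. By (10) this exception has probability $O(e^{-c\lambda})$, and at these distances $E[\eta_t(x)\eta_t(y)]=\phi^2+O(e^{-c\lambda})$. Summing the harmonic series gives

$$\Sigma(g)=\frac{2\phi^2}K\big[\log(g/g_0)+O(\log\lambda)\big].$$

For both values of $g$ we have $2\log(g/g_0)=\log(T/t)+O(\log\lambda)$. Therefore

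$$
\phi(t)-\phi(t+T)=\frac{\phi^2}K\Big[\log\frac Tt+O(\log\lambda)\Big].\tag{26}
$$

Now $\log(T/t)=\frac12\log(1/\phi)$ is much larger than $\log\lambda$, and the right side of (26) is $o(\phi)$. Hence

$$\frac1{\phi(t+T)}-\frac1{\phi(t)}\simeq\frac1K\log\frac{t+T}t.$$

Sum this along the sequence $t_{n+1}=t_n+T(t_n)$ to get $1/\phi(t_n)\simeq(\log t_n)/K$. By (15), $\log t_{n+1}\simeq\log t_n$. Since $\phi$ is monotone, (i) follows.

It remains to prove (ii). Start the free copies at $s=t\phi^8$, so that $\phi(s)\simeq\phi$ by (15). By (10), domains longer than $\phi\sqrt t$ at time $s$ carry a mass $o(\phi)$ per unit length. Let $\Delta$ be a symmetric walk of total rate two, run for a time $t-s$. By reflection, a copy of initial length $\ell$ is longer than an integer $n\ge0$ at time $t$ with probability $\Pr(n-\ell<\Delta\le n+\ell)$. This is at most $C\ell/\sqrt t$. For $n=\lfloor x\sqrt t\rfloor$ and $\ell\le\phi\sqrt t$, the local central limit theorem shows that it equals $\ell(\pi t)^{-1/2}[e^{-x^2/4}+o(1)]$, uniformly in $\ell$.

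The density of copies longer than $x\sqrt t$ is therefore

$$F^0(x)=\frac\phi{\sqrt{\pi t}}\big[e^{-x^2/4}+o(1)\big],\qquad x\ge0.$$

Let $F(x)$ be the same density for true domains. Containment and (7) give, for every $\delta>0$,

$$F^0(x+\delta)-\frac{\phi(s)-\phi(t)}{\delta\sqrt t}\le F(x)\le F^0(x).$$

Letting $t\to\infty$ and then $\delta\to0$ yields $F(x)\simeq F^0(x)$. At $x=0$ this reads $N\simeq\phi/\sqrt{\pi t}$. With $l_+=\phi/N$ and $l_-=(1-\phi)/N$, we obtain (3) and the first limit in (4).

For the second limit, take a window $J$ of $n=\lfloor x/N\rfloor$ sites. By (10) and Chebyshev's inequality, the following hold at time $s$ with probability tending to one: $J$ contains $(x+o(1))\sqrt{\pi t}$ '+' spins, no domain straddles its ends, and all its domains are shorter than $\phi\sqrt t$. Their copies survive independently, with probabilities $\simeq\ell_i/\sqrt{\pi t}=o(1)$. So none survives with probability $e^{-x}+o(1)$.

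The mean number of these domains that die while their copies survive is at most $n[F^0(0)-F(0)]=o(1)$. By (9), the mean number of copies that start on one side of an end of $J$ and meet the other side at time $t$ is $O(\phi)$. Hence $J$ is entirely '−' at time $t$ with probability tending to $e^{-x}$. This probability equals $N\sum_kr_k(k-n+1)_+$, so

$$\sum_kr_k\,(Nk-x)_+\to e^{-x}.$$

These functions of $x$ are convex, so their derivatives converge as well. This is the second limit in (4), and the proof is complete.

The error of the IIA is thus confined to the contact probability, which is what sets the amplitude. Encounters between domains become rare at late times, but they are the only source of magnetization loss, so the correlations they create never become negligible. The predictions for $r_1$ and $p_1$ tested numerically in [3] do not involve the amplitude, and so could not reveal the discrepancy. Our results concern the leading order only, and (5) is an average over logarithmic time. We have not determined the subleading terms, nor treated a nonzero rate for the forbidden flip.

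---

[1] G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. **53**, 1244 (1984).

[2] J. B. Knight, C. G. Fandrich, C. N. Lau, H. M. Jaeger and S. R. Nagel, Phys. Rev. E **51**, 3957 (1995).

[3] S. N. Majumdar, D. S. Dean and P. Grassberger, Phys. Rev. Lett. **86**, 2301 (2001); cond-mat/0004486.

[4] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).

[5] P. L. Krapivsky and E. Ben-Naim, Phys. Rev. E **56**, 3788 (1997).

[6] S. N. Majumdar and D. S. Dean, Phys. Rev. E **66**, 056114 (2002); cond-mat/0211688, Secs. VI and VII.

[7] G. Ódor and N. Menyhárd, Phys. Rev. E **61**, 6404 (2000).

[8] R. Dandekar, *Logarithmic speed-up of relaxation in A-B annihilation with exclusion*, arXiv:1602.05483.

[9] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[10] M. E. Fisher, J. Stat. Phys. **34**, 667 (1984).

[11] J. C. C. Nitsche, *Lectures on Minimal Surfaces*, Vol. 1 (Cambridge University Press, 1989).
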